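\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Modularity from a congruence modulo $p$]
{Modularity for a space of noncongruence cuspforms from a congruence modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Long and Verrill studied the 4-dimensional $\ell$-adic
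representations attached to the weight 3 cuspforms on a noncongruence
subgroup $\G$ of index 3 in $\G_0(8)\cap\G_1(4)$. We give a short proof of
their results:
\begin{itemize}
\item[1.] The duals of these representations are automorphic. Each is the
tensor product of the representation of a newform $f$ of level 432 with an
explicit dihedral representation.
\item[2.] At every prime $p\ge5$, an explicit basis of $S_3(\G)$ satisfies
3-term Atkin and Swinnerton-Dyer congruences governed by $f$.
\end{itemize}
The main point is that it is enough to compare the traces of Frobenius at
$p$ modulo $p$, where both reduce to the same binomial sum. The proof uses
no Faltings-Serre argument, modularity lifting theorem or machine
computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The coefficients of a newform $f$ on a congruence subgroup obey a 3-term
Hecke recursion at each good prime $p$. The polynomial of this recursion is
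the characteristic polynomial of Frobenius in Deligne's representation
$\rho_f$ \cite{D1}. For noncongruence subgroups, Atkin and Swinnerton-Dyer
\cite{ASD} found that $p$-adic congruences (ASD congruences) take the place
of the recursion. Scholl \cite{Sch85} attached $2d$-dimensional Galois
representations to a $d$-dimensional space of cuspforms and proved
congruences with $2d+1$ terms. For a given group with $d>1$, one asks whether
his representations are automorphic and whether three terms suffice.

\subsection{}
Hoffman, Long and Verrill \cite{HLV} answered both questions for a group
$\G$ with $d=2$, which the experiments of \cite{FHL} had linked to a newform
of level 432. They build quaternion multiplication from a computed isogeny of
degree 8, and read irreducibility and determinants from tables of Frobenius
polynomials. They then apply the Faltings-Serre method over $\Q(i)$, which
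requires lists of number fields with restricted ramification. A second route
to automorphy is the general theorem of Atkin, Li, Liu and Long \cite{ALLL}.
It factors a Scholl representation with quaternion multiplication as a
modular representation times a dihedral one. That theorem depends on Serre's
conjecture and on modularity lifting, and it leaves the newform to be
identified.

\subsection{}
The proof given here passes through the sum
\begin{equation}\label{eq:Phi}
\Phi_p=\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k(\frac13)_k(\frac56)_k}{k!^3},
\qquad (x)_k=x(x+1)\cdots(x+k-1).
\end{equation}
Let $p\equiv1\bmod 3$. Modulo $p$, the Hasse invariant shows that the trace
of Frobenius in the Scholl representation is an explicit multiple of
$\Phi_p$ (Proposition \ref{P:trace}). A change of variable in a $q$-series
shows the same for the $p$th coefficient of $f$ (Proposition \ref{P:cp}).
By the Weil bounds, the difference of the two traces to be compared, divided
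by $p$, then takes only finitely many values. This already forces an
isomorphism (Lemma \ref{L:rigid}).

The argument treats all the twisted models of the modular curve together and
produces the twisting characters; see Theorem \ref{T:main} and
Corollary \ref{C:main}. We also construct $f$ by hand. No result proved in
\cite{HLV} or \cite{ALLL} is used.

\subsection{}
Comparing two expansions of one differential modulo $p$ is the method of
Stienstra and Beukers \cite{SB}. The work closest to ours is the
hypergeometric modularity method of Allen, Grove, Long and Tu \cite{AGLT},
continued in \cite{GLRT}. It combines such comparisons with Ramanujan's
alternative bases, and reaches equalities by means of supercongruences modulo
$p^2$. Proposition \ref{P:cp} follows its first step, and Lemma \ref{L:rigid}
makes supercongruences unnecessary here. That lemma adapts the familiar
argument for the density of ordinary primes; see Ogus \cite{Og}.

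To deduce the ASD congruences (Theorem \ref{T:asd}) we split Scholl's
$p$-adic space by symmetries of the elliptic surface. This idea is taken from
\cite{LLY,HLV}. It becomes shorter here because an isogeny of degree 2
suffices, and because the quadratic factors can be read off from
Theorem \ref{T:main}.

\subsection{}
Section \ref{S:group} recalls the group, and \S\ref{S:corr} gives two
isogenies. In \S\ref{S:rep} we state the main theorem and compute traces
modulo $p$. The theorem is proved in \S\ref{S:mod} and the ASD congruences in
\S\ref{S:asd}. A numerical illustration is in \S\ref{S:tab}.

\section{The group and its cuspforms}\label{S:group}

\subsection{}\label{SS:group}
The objects of this section are those of \cite{FHL,HLV}. Write
$q=e^{2\pi iz}$ and $\eta_d=\eta(dz)$. The group $\G_0(8)\cap\G_1(4)$ has
Hauptmodul $t=\eta_1^8\eta_4^4/\eta_2^{12}=1-8q+\cdots$, cusps
$t=0,\pm1,\infty$, and universal elliptic curve
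\[
E_t:\quad y^2+4xy+4t^2y=x^3+t^2x^2 .
\]
Let $\G$ be the subgroup of index 3 which fixes $(1+t)^{1/3}$. Each
$a\in\Q^\times$ gives a model $X_a$ over $\Q$ of its modular curve, namely the
$r$-line with
\[
t=ar^3-1 .
\]
The models treated in \cite{HLV} are $a=2$ and $a=4$.

\subsection{}\label{SS:forms}
The space $S_3(\G)$ is spanned by
\[
h_1=\bigl(\eta_1^4\eta_2^{10}\eta_8^8/\eta_4^4\bigr)^{1/3},\qquad
h_2=\bigl(\eta_1^8\eta_4^{10}\eta_8^4/\eta_2^4\bigr)^{1/3},
\]
both in $q+q^2\Z[1/3][[q]]$. With $\theta(q)=\sum_{n\in\Z}q^{n^2}$ one has
$t=\theta(-q)^2/\theta(q)^2$ and $(h_2/h_1)^3=\theta(q^2)^2/\theta(q)^2$. The
classical identity $\theta(q)^2+\theta(-q)^2=2\theta(q^2)^2$ therefore shows
that $h_2/h_1$ is the coordinate $r$ on $X_2$.

\section{Correspondences}\label{S:corr}

\subsection{}
The map $(x,y)\mapsto(x+P+Q/x,\ y(1-Q/x^2))$ is a 2-isogeny
\begin{equation}\label{eq:isog}
y^2=x(x^2+Px+Q)\quad\longrightarrow\quad y^2=x(x^2-2Px+P^2-4Q),
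\end{equation}
and it preserves $dx/y$. Completing the square and translating $x$ by $t^2$
puts $E_t$ in the form $y^2=x(x^2+(4-2t^2)x+t^4)$. Its image under
\eqref{eq:isog} is $y^2=x(x-4)(x-4+4t^2)$. Replacing $(x,y)$ by $(4x+4,8y)$
gives
\[
L_t:\quad y^2=x(x+1)(x+t^2).
\]
So we may compute cohomology with $L_t$ in place of $E_t$. Note that
$L_t\cong L_{1/t}$ over $\Q(t)$, and that all singular fibers are
multiplicative.

\subsection{}\label{SS:landen}
Applied to $L_t$, the map \eqref{eq:isog} has image
$y^2=x(x-(1+t)^2)(x-(1-t)^2)$. Replacing $(x,y)$ by
$(-(1+t)^2x,\ i(1+t)^3y)$ gives Landen's transformation
\begin{equation}\label{eq:landen}
L_t\longrightarrow L_{t'},\qquad t'=\frac{1-t}{1+t},\qquad 1+t'=\frac2{1+t}.
\end{equation}
It pulls $dx/y$ back to $-i(1+t)\,dx/y$, and it changes sign under
$i\mapsto-i$. In particular $L_t$ is isogenous over $\Q(t)$ to the quadratic
twist of $L_{t'}$ by $-1$.

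\section{$\ell$-adic representations}\label{S:rep}

We fix embeddings of $\overline\Q$ in $\C$ and in every $\overline\Q_\ell$,
and take all representations over $\overline\Q_\ell$. We write
$G_k=\Gal(\overline\Q/k)$, $\Fr$ for arithmetic Frobenius, and
$\Frob=\Fr^{-1}$. Put
\[
K=\Q(\sqrt{-3}),\qquad \kappa=-12\sqrt{-3},\qquad
\eps=\Bigl(\frac{-4}{\cdot}\Bigr).
\]

\subsection{}
Let $j$ be the inclusion in $X_a$ of the complement of the cusps, and let
$\pi$ be the family $E_t$ over this complement. Let $\rho_{\ell,a}$ be the
representation of $G_\Q$ on
\[
H^1(X_a\otimes\overline\Q,\ j_*R^1\pi_*\overline\Q_\ell).
\]
It has dimension 4, and the corresponding $H^0$ and $H^2$ vanish. For almost
all $p$ the number
\[
t_p(a)=\tr\rho_{\ell,a}(\Frob_p)=\tr\rho_{\ell,a}^\vee(\Fr_p)
\]
is an integer, and $|t_p(a)|\le4p$ by \cite{D2}.

\subsection{}
Let $\xi_a:G_K\to\mu_6$ be the Kummer character of $\sqrt[6]{\kappa a^2}$.
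For primes $\p$ of $K$ at which $6a$ is a unit, its value
$\xi_a(\p)=\xi_a(\Fr_\p)$ is determined by
\begin{equation}\label{eq:xi}
\xi_a(\p)\equiv(\kappa a^2)^{(N\p-1)/6}\pmod\p .
\end{equation}
Put $\tau_a=\Ind_{G_K}^{G_\Q}\xi_a$.

\begin{lemma}\label{L:tau}
The representation $\tau_a$ is irreducible. Let $p\ge5$ be a prime at which
$a$ is a unit. If $p=\p\bar\p$ splits in $K$, the eigenvalues
$\xi_a(\p),\xi_a(\bar\p)$ of $\tau_a(\Fr_p)$ have product $\eps(p)$. If $p$ is
inert, the eigenvalues are the two square roots of $-\eps(p)$.
\end{lemma}

\begin{proof}
We have $\bar\kappa=-\kappa$. In the split case, conjugating \eqref{eq:xi}
gives $\xi_a(\bar\p)^{-1}=(-1)^{(p-1)/6}\xi_a(\p)=\eps(p)\xi_a(\p)$. In the
inert case $(\kappa a^2)^{p-1}\equiv-1$, so
$\xi_a(p)=(-1)^{(p+1)/6}=-\eps(p)$. Since $-1$ is not a square in $\mu_6$, we
get $\xi_a(\p)\ne\xi_a(\bar\p)$ for $p\equiv7\bmod12$. Hence $\tau_a$ is
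irreducible.
\end{proof}

\begin{theorem}\label{T:main}
There is a newform $f=\sum c_nq^n$ of weight $3$, level $432$ and character
$\eps$ such that
\[
\rho_{\ell,a}^\vee\cong\rho_f\otimes\tau_a
\]
for all primes $\ell$ and all $a\in\Q^\times$. These representations are
irreducible. One may take for $f$ the newform displayed in \cite[\S5]{HLV}.
\end{theorem}

Here $\rho_f(\Fr_p)$ has characteristic polynomial $T^2-c_pT+\eps(p)p^2$. The
proof is in \S\ref{S:mod}. We first deduce Theorems 1--3 of \cite{HLV}.

\begin{cor}\label{C:main}
1. For every $a$, $L(s,\rho_{\ell,a}^\vee)$ is the $L$-function of an
automorphic representation of $\mathrm{GL}_4(\mathbb A_\Q)$.

2. Let $\chi$ be either quartic character of
$\Gal(\Q(i,\sqrt[4]{-3})/\Q(i))$. Then $\rho_{\ell,4}^\vee$ is induced from
$\rho_f|_{G_{\Q(i)}}\otimes\chi$, so the two have the same $L$-function. The
two choices of $\chi$ give the two constituents of
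$\rho_{\ell,4}^\vee|_{G_{\Q(i)}}$.

3. The representations $\rho_{\ell,2}^\vee$ and $\rho_{\ell,4}^\vee$ are
induced from $\rho_f|_{G_K}\otimes\xi_2$ and
$\rho_f|_{G_K}\otimes\xi_2\psi$, where $\psi$ is the cubic Kummer character
of $\sqrt[3]2$.
\end{cor}

\begin{proof}
By Hecke, $\tau_a$ belongs to a weight 1 newform $\theta_a$. Thus
$L(s,\rho_{\ell,a}^\vee)=L(s,f\times\theta_a)$; for the bad factors see
\cite{Car}. The Rankin-Selberg $L$-function of two cuspidal representations
of $\mathrm{GL}_2$ is automorphic on $\mathrm{GL}_4$ \cite[Theorem M]{Ram}.
This proves 1.

Since $16\kappa=(2\sqrt[4]{-3})^6$, the representation $\tau_4$ factors
through $\Gal(\Q(i,\sqrt[4]{-3})/\Q)$, which is dihedral of order 8. The only
irreducible 2-dimensional representation of this group is $\Ind\chi$. This
proves 2. Finally $\xi_4/\xi_2$ is the Kummer character of
$\sqrt[6]4=\sqrt[3]2$.
\end{proof}

\begin{remark}
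In the arXiv text of \cite[Theorem 3]{HLV} the field of $\chi$ is printed as
$\Q(i,\sqrt[4]3)$. The radicand should be $-3$, as Table 2 there confirms. It
gives $t_{13}(4)=-26$ and $c_{13}=13$, so $\chi=-1$ above 13, whereas
$3\equiv2^4\bmod13$.
\end{remark}

\subsection{}
The following is all that we need to compute on the noncongruence side.

\begin{prop}\label{P:trace}
For almost all $p$ we have, modulo $p$,
\[
t_p(a)\equiv
\begin{cases}
0&\text{if }p\equiv2\bmod3,\\
\bigl(a^e+\eps(p)(2a^2)^e\bigr)\Phi_p&\text{if }p=3e+1.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $m=(p-1)/2$ and work in $\F_p$. By the Lefschetz formula, $-t_p(a)$ is
the sum of the local traces at the points $r\in\mathbf P^1(\F_p)$. For
$t\in\F_p$, whether $L_t$ is smooth or nodal, the local trace reduces to the
Hasse invariant
\[
-\sum_{x\in\F_p}\bigl(x(x+1)(x+t^2)\bigr)^m
=\sum_{k=0}^m\binom mk^2t^{p-1-2k}=:H(t).
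\]
At $r=\infty$ it is $H(0)=1$, because $L_t\cong L_{1/t}$. Write
$H(u-1)=\sum_{n=0}^{p-1}d_nu^n$, substitute $u=ar^3$, and sum over
$r\in\F_p$. Only the $n>0$ with $(p-1)\mid 3n$ contribute, and the term
$d_{p-1}=1$ cancels the point at infinity. So $t_p(a)=0$ in $\F_p$ if
$p\equiv2\bmod3$, and
\[
t_p(a)=d_ea^e+d_{2e}a^{2e}\qquad\text{if }p=3e+1 .
\]

By \S\ref{SS:landen}, $H(2/u-1)=\eps(p)H(u-1)$ for $u\in\F_p^\times$. This
includes the nodal cases $u=1,2$, since $H(1)=\binom{p-1}m=\eps(p)$. For
$0<n<p-1$ we have $d_n=-\sum_{u\ne0}u^{-n}H(u-1)$, so the substitution
$u\mapsto2/u$ gives $d_{2e}=\eps(p)2^ed_e$.

Finally $e+1=2/3$ in $\F_p$, so the coefficient of $u^e$ in
$(u-1)^{p-1-2k}$ is
\[
(-1)^e\binom{-1-2k}{e}=\binom{e+2k}{2k}=\frac{(\frac23)_{2k}}{(2k)!}
=\frac{(\frac13)_k(\frac56)_k}{(\frac12)_k\,k!}.
\]
As $\binom mk^2=(\frac12)_k^2/k!^2$ in $\F_p$, we obtain $d_e=\Phi_p$.
\end{proof}

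\section{Modularity}\label{S:mod}

\subsection{}\label{SS:f}
We construct $f$ from two of the eta quotients listed in \cite[\S5]{HLV}:
\begin{align*}
F_5&=\eta_{12}\eta_{24}^3\eta_{36}^3/\eta_{72}
=q^5-q^{17}-4q^{29}+6q^{53}+13q^{65}-3q^{77}+\cdots,\\
F_{11}&=\eta_{12}^3\eta_{36}\eta_{72}^3/\eta_{24}
=q^{11}-3q^{23}+q^{35}+\cdots.
\end{align*}
We use the standard formulas for the level, character and cusp orders of an
eta quotient \cite[Theorems 1.64, 1.65]{Ono}. As functions of $6z$, both have
order $5/6$ in the local parameter at each cusp of $\G_0(12)$, except that
$F_5$ has order $11/6$ at $1/4$ and $F_{11}$ has order $11/6$ at $\infty$. As
functions of $z$, both lie in $S=S_3(\G_0(432),\eps)$. Put
\[
g=F_5+\sqrt{-3}\,F_{11}=\sum g(n)q^n .
\]

\begin{lemma}\label{L:new}
The form $g$ lies in the new subspace of $S$, and $T_pg=g(5p)\,g$ for every
prime $p\equiv1\bmod3$.
\end{lemma}

\begin{proof}
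Let $w=\sm0{-1}{432}0$, and let $M$ be the space of $F\in S$ such that $F$
and $F|w$ both lie in $q^5\C[[q^6]]$. Up to a constant, $w$ acts on an eta
quotient by $\eta_d\mapsto\eta_{432/d}$, so $F_5,F_{11}\in M$.

For $F\in M$, regard $F/F_5$ as a function of $6z$. It is invariant under
$\G_0(72)\cap\G^0(6)$ and, by the two conditions defining $M$, under
$\sm1101$ and $\sm10{12}1$. Together these generate $\G_0(12)$. By the cusp
orders of $F_5$, its only possible pole on $X_0(12)$ is a simple pole at
$1/4$. Thus $F_5,F_{11}$ is a basis of $M$.

For $p\equiv1\bmod6$, the operator $T_p$ preserves $q^5\C[[q^6]]$ and commutes
with $w$ up to sign, so it preserves $M$. The coefficients of $q^{35}$ and
$q^{77}$ give $T_7F_5=-3F_{11}$ and $T_7F_{11}=F_5$. Hence $g$ spans the
$\sqrt{-3}$-eigenspace of $T_7$ on $M$, and so is an eigenvector of each such
$T_p$. The eigenvalue is the coefficient of $q^5$ in $T_pg$, which is $g(5p)$.

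The old subspace is spanned by the forms $F(dz)$ and their images under $w$,
where $d\in\{2,3\}$ and $F\in S_3(\G_0(432/d),\eps)$. Translation by $1/d$
preserves the Petersson product, fixes $F(dz)$, and multiplies $g$ and $g|w$
by $e^{10\pi i/d}\neq1$. So $g$ and $g|w$ are orthogonal to $F(dz)$, and $g$
is new.
\end{proof}

Write $g$ as a linear combination of newforms of level 432. Since
$g(23)\ne0$, one of those that occur, say $f=\sum c_nq^n$, satisfies
\begin{equation}\label{eq:f}
c_{23}\ne0,\qquad c_p=g(5p)\in\Z[\sqrt{-3}]\quad\text{for all }p\equiv1\bmod3 .
\end{equation}
From now on $f$ is any newform in $S$ satisfying \eqref{eq:f}. The newform of
\cite[\S5]{HLV} is one, since its defining formula gives
$\sum_{n\equiv2\,(3)}c_nq^n=6\sqrt2\,g$.

An imaginary quadratic field unramified outside 6 has an odd character of
conductor dividing 24, so 23 is inert in it. As $c_{23}\ne0$, the form $f$
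does not have complex multiplication. By Ribet \cite[\S4]{Rib}, it follows
that
\begin{equation}\label{eq:ribet}
\rho_f\text{ is irreducible on every open subgroup of }G_\Q .
\end{equation}

\subsection{}
Next we find the sum $\Phi_p$ on the congruence side.

\begin{prop}\label{P:cp}
For every prime $p\equiv1\bmod3$ we have
$\Phi_p\equiv\kappa^{(p-1)/6}c_p\pmod p$.
\end{prop}

\begin{proof}
Put $b=\eta_{12}^3/\eta_{36}$, $v=\eta_{36}/\eta_{12}=q+\cdots$, and
$s=3\sqrt{-3}\,v^6$. With $\lambda=F_{11}^2/F_5^2=q^{12}+\cdots$ we have
\[
1-9\lambda=\frac{\eta_{12}^9\eta_{72}^3}{\eta_{24}^9\eta_{36}^3},\qquad
1-\lambda=\frac{\eta_{12}\eta_{36}^5}{\eta_{24}^5\eta_{72}} .
\]
Indeed, in the variable $12z$ each side is a function on $X_0(6)$ whose only
pole is a simple one at $1/2$, and the expansions agree through $q^{12}$.
Hence
\[
g^3=F_5^3(1-9\lambda)+3\sqrt{-3}\,F_5^2F_{11}(1-\lambda)
=\eta_{12}^{12}\eta_{36}^6(1+s),
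\]
that is, $g=b^3v^5(1+s)^{1/3}$.

Let $\vartheta=\sum_{m,n\in\Z}q^{12(m^2+mn+n^2)}$. The basic identities of the
cubic theory of theta functions (\cite{BB}, \cite[Chapters 3, 4]{Coo}) read
\[
\vartheta^3=b^3(1-s^2),\qquad \frac{dv}{v}=\vartheta^2\,\frac{dq}q,\qquad
\vartheta={}_2F_1\Bigl(\tfrac13,\tfrac23;1;\frac{s^2}{s^2-1}\Bigr).
\]
Pfaff's transformation turns the last into
$b={}_2F_1(\frac13,\frac13;1;s^2)$. Gauss's quadratic transformation
\cite[\S3.1]{AAR} then gives
\[
(1+s)^{2/3}b={}_2F_1\Bigl(\tfrac13,\tfrac12;1;\frac{4s}{(1+s)^2}\Bigr).
\]
Now take the local parameter $x=v(1-s)^{-1/3}$, and put
$y=\kappa x^6=-4s/(1-s)^2$. Then
\[
\frac{dx}x=\frac{1+s}{1-s}\,\frac{dv}v,\qquad
1-y=\Bigl(\frac{1+s}{1-s}\Bigr)^2,\qquad \frac{y}{y-1}=\frac{4s}{(1+s)^2}.
\]
Combining these formulas, we find
\[
g\,\frac{dq}q=\frac{(1-s)^2\,b}{(1+s)^{4/3}}\,x^4dx
=\frac1{1-y}\,{}_2F_1\Bigl(\tfrac13,\tfrac12;1;\frac y{y-1}\Bigr)x^4dx .
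\]
Expand with $y^k(1-y)^{-k-1}=\sum_n\binom nky^n$ and integrate. The result is
\begin{equation}\label{eq:series}
\sum_{N\ge1}\frac{g(N)}Nq^N=\sum_{n\ge0}\frac{B_n\kappa^n}{6n+5}\,x^{6n+5},
\qquad B_n=\sum_{k=0}^n\frac{(\frac12)_k(\frac13)_k(-n)_k}{k!^3}.
\end{equation}

Multiply \eqref{eq:series} by $5p$ and compare coefficients of $q^{5p}$. The
series $x=q+\cdots$ has coefficients in $\Z[\sqrt{-3},1/3]$. Only the indices
$n\le n_0=5(p-1)/6$ contribute. For these, $B_n$ is $p$-integral, and $p$
divides $6n+5$ only when $n=n_0$. Therefore
\[
c_p=g(5p)\equiv B_{n_0}\kappa^{n_0}\pmod p .
\]
Since $-n_0\equiv5/6$, and $p\mid(\frac12)_k$ for $k>(p-1)/2$, we have
$B_{n_0}\equiv\Phi_p$. It remains to multiply by $\kappa^{(p-1)/6}$ and to use
$\kappa^{p-1}\equiv1$.
\end{proof}

\subsection{}
The next lemma turns the congruences into an isomorphism. Let
$\chi_{\rm cyc}$ be the $\ell$-adic cyclotomic character.

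\begin{lemma}\label{L:rigid}
Let $\rho,\rho'$ be $\ell$-adic representations of $G_\Q$ of the same
dimension, unramified almost everywhere. Suppose that
$\rho'\otimes\chi_{\rm cyc}^{-1}$ is irreducible with infinite image, and that
$\bigl(\tr\rho(\Fr_p)-\tr\rho'(\Fr_p)\bigr)/p$ lies in a fixed finite set for
almost all $p$. Then $\rho\cong\rho'$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, the continuous class function
\[
\tr(\rho\otimes\chi_{\rm cyc}^{-1})-\tr(\rho'\otimes\chi_{\rm cyc}^{-1})
\]
takes finitely many values. It therefore factors through a finite quotient of
$G_\Q$, and is a linear combination of characters of irreducible
representations with finite image. The representation
$\rho'\otimes\chi_{\rm cyc}^{-1}$ is not one of these. By linear independence
of irreducible characters, it must be a constituent of
$\rho\otimes\chi_{\rm cyc}^{-1}$. The dimensions are equal, so
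$\rho\cong\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\rho'=\rho_f\otimes\tau_a$. By \eqref{eq:ribet}, a subspace stable under
$\ker\tau_a$ has the form $\rho_f\otimes U$. As $\tau_a$ is irreducible, so is
$\rho'$. Again by \eqref{eq:ribet}, $\rho'$ is not scalar on any open
subgroup, so $\rho'\otimes\chi_{\rm cyc}^{-1}$ has infinite image.

We claim that $t_p(a)-\tr\rho'(\Fr_p)\in p\,\mathcal O_K$ for almost all $p$.
If $p\equiv2\bmod3$, then $\tr\rho'(\Fr_p)=0$ and the claim is
Proposition \ref{P:trace}. If $p=3e+1$ and $\p\mid p$, then
Propositions \ref{P:trace} and \ref{P:cp} give
\[
t_p(a)\equiv\bigl(\kappa^{e/2}a^e+\eps(p)\kappa^{e/2}(2a^2)^e\bigr)c_p\pmod\p .
\]
The first term in parentheses is $\xi_a(\p)$ modulo $\p$. The product of the
two terms is $\eps(p)(2\kappa a^3)^e\equiv\eps(p)$, because
$2\kappa=(2\sqrt{-3})^3$. By Lemma \ref{L:tau}, the second term is therefore
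$\xi_a(\bar\p)$ modulo $\p$. So $t_p(a)\equiv\tr\rho'(\Fr_p)$ modulo both
primes above $p$, which proves the claim.

Since $|t_p(a)|\le4p$ and $|c_p|\le2p$, the quotient
$(t_p(a)-\tr\rho'(\Fr_p))/p$ is an element of $\mathcal O_K$ of absolute value
at most 8. There are finitely many such elements, and Lemma \ref{L:rigid}
gives $\rho_{\ell,a}^\vee\cong\rho'$.
\end{proof}

\section{Atkin and Swinnerton-Dyer congruences}\label{S:asd}

\subsection{}\label{SS:scholl}
Fix $p\ge5$ and $\ell\ne p$, and take $a=2$. Then the cusp $i\infty$ is the
rational point $r=1$, and $q$ is a parameter there over $\Z[1/6]$. The fiber
of $E_t$ at this cusp is $y^2=x(x+1)^2$, whose node has tangents of slope
$\pm i$. So it is the twist of $E_t$ by $-1$ that restricts to the Tate curve.
Let $\mathcal E\to X_2$ be the minimal elliptic surface of this twist. The
eight cusps stay distinct modulo $p$, and $\mathcal E$ has good reduction at
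$p$.

Scholl's motive is the part of $H^2(\mathcal E)$ orthogonal to the zero
section and to the components of the fibers. Its complex realization is
$S_3(\G)\oplus\overline{S_3(\G)}$. Its $\ell$-adic realization is
$W=\rho_{\ell,2}\otimes\eps$. Its crystalline realization $V$, with scalars
extended to $\overline\Q_p$, contains $h_1,h_2$ and carries a linear Frobenius
$\phi$. For these constructions see \cite{Sch85,Sch90,KS}. We use two general
facts.

\begin{itemize}
\item[(a)] (\cite{Sch85}, in the form stated in \cite[\S2]{KS}.) Let
$h=\sum\alpha(n)q^n$ be a combination of $h_1,h_2$ with coefficients in
$\overline\Z_p$. If $(\phi^2+A_1\phi+A_0)h=0$ in $V$, with
$A_0,A_1\in\overline\Z_p$, then for all $n,k\ge1$
\[
A_0\,\alpha(np^k)+p^2A_1\,\alpha(np^{k-1})+p^4\alpha(np^{k-2})
\equiv0\pmod{p^{2k+2}} .
\]
Here $\alpha$ vanishes at nonintegers.
\item[(b)] (\cite[Theorem 2]{KM}.) An endomorphism $J$ of the motive, given by
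an algebraic correspondence over $\Q_p$, commutes with $\phi$ and with
$\Frob_p$. For each $n\ge0$ the traces of $J\phi^n$ on $V$ and of $J\,\Frob_p^n$
on $W$ are the same rational number.
\end{itemize}

\subsection{}\label{SS:ops}
The motive is unchanged by isogeny, so we may compute on $L_t$. The
holomorphic 2-forms are spanned by $\omega_1=dr\wedge dx/y$ and
$\omega_2=r\omega_1$. Since $h_2=rh_1$ by \S\ref{SS:forms}, the forms $h_1,h_2$
correspond to $\omega_1,\omega_2$ up to a common constant.

Let $Z$ be induced by $r\mapsto e^{2\pi i/3}r$, and put $B=Z-Z^{-1}$. Let
$\gamma$ be a cube root of 2, chosen in $\Z_p$ when $p\equiv2\bmod3$. The map
$r\mapsto1/(\gamma r)$ covers $t\mapsto t'$, so together with
\eqref{eq:landen} it induces an endomorphism $A$. Pulling back $\omega_1$ and
$\omega_2$ gives
\begin{equation}\label{eq:AB}
Bh_1=\sqrt{-3}\,h_1,\quad Bh_2=-\sqrt{-3}\,h_2,\quad
Ah_1=i\gamma^2h_2,\quad Ah_2=i\gamma h_1 .
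\end{equation}
Hence $B^2=-3$, $A^2=-2$ and $(AB)^2=-6$ on $S_3(\G)$. The same relations hold
on its complex conjugate, and therefore on $V$ and $W$.

The operator $B$ is defined over $K$ and changes sign with $\sqrt{-3}$. The
operator $A$ is defined over $\Q(i,\gamma)$ and changes sign with $i$. So $AB$
is defined over $\Q(\sqrt3,\gamma)$.

\begin{theorem}\label{T:asd}
For a prime $p\ge5$, consider the following basis of $S_3(\G)$ and pair of
roots of unity.
\[
\begin{array}{l|l|l}
&\text{basis}&\mu_+,\ \mu_-\\ \hline
p\equiv1\bmod3&h_1,\ h_2&\eps(p)\xi_2(\p),\ \ \eps(p)\xi_2(\bar\p)\\
p\equiv5\bmod12&h_1\pm\sqrt\gamma\,h_2&i,\ -i\\
p\equiv11\bmod12&h_1\pm\sqrt{-\gamma}\,h_2&1,\ -1
\end{array}
\]
The basis can be labeled $h^\pm=\sum\alpha_\pm(n)q^n$ so that, for all
$n,k\ge1$,
\[
\alpha_\pm(np^k)-\mu_\pm c_p\,\alpha_\pm(np^{k-1})
+\mu_\pm^2\eps(p)p^2\,\alpha_\pm(np^{k-2})\equiv0\pmod{p^{2k}} .
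\]
\end{theorem}

\begin{proof}
Let $J=B$, $A$, $AB$ in the three cases respectively. Then $J$ is defined over
$\Q_p$. It has two 2-dimensional eigenspaces on each of $V$ and $W$, and by
\eqref{eq:AB} the two basis elements lie in different eigenspaces.

By Theorem \ref{T:main}, $W^\vee=\rho_f\otimes\tau$ with
$\tau=\tau_2\otimes\eps$. By Lemma \ref{L:tau}, $\tau(\Fr_p)$ has eigenvalues
$\mu_\pm$, and $\mu_+\mu_-=\eps(p)$. The transpose of $J$ commutes with an open
subgroup of $\ker\tau$, so by \eqref{eq:ribet} and Schur's lemma it has the
form $1\otimes J_0$. As $J_0$ commutes with $\tau(\Fr_p)$, its two eigenlines
are eigenlines of $\tau(\Fr_p)$. So the characteristic polynomials of $\Frob_p$
on the two eigenspaces of $J$ in $W$ are
\[
P_\pm(T)=T^2-\mu_\pm c_pT+\mu_\pm^2\eps(p)p^2 .
\]
By (b), applied to $1$ and to $J$, the same holds for $\phi$ on $V$. Label the
basis so that $P_\mp(\phi)h^\pm=0$. Now apply (a), divide by
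$\mu_\mp^2\eps(p)p^2$, and use $\mu_+\mu_-=\eps(p)$.
\end{proof}

This gives Propositions 4--6 of \cite{HLV}. Indeed
$\sqrt{\pm\gamma}=\sqrt{\pm2}/\gamma$. For $p\equiv1\bmod3$ the polynomials
$P_\pm\in K[T]$ are conjugate, since $\bar c_p=\eps(p)c_p$. For the newform of
\cite{HLV} and $p\equiv2\bmod3$ we have $c_p=6\sqrt2\,g(p)$, so $\mu_\pm c_p$
lies in $\sqrt{-2}\,\Z$ or $\sqrt{-6}\,\Z$ according as $p\equiv5$ or
$11\bmod12$. In both of these cases the constant term of $P_\pm$ is $-p^2$.

\section{A table}\label{S:tab}

The following values illustrate Proposition \ref{P:cp}. They are not used in
the proofs.
\[
\begin{array}{|c|c|c|c|}
\hline
p&c_p&\kappa^{(p-1)/6}\bmod p&\Phi_p\bmod p\\ \hline
7&\sqrt{-3}&2\sqrt{-3}&1\\
13&13&10&0\\
19&11\sqrt{-3}&-3\sqrt{-3}&4\\ \hline
\end{array}
\]

\end{document}
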